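\documentclass{amsart}
\usepackage{amsmath,amssymb}
\usepackage[colorlinks=true]{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{assumption}{Assumption}
\theoremstyle{definition}
\newtheorem{method}{Method}

\newcommand{\R}{\mathbb{R}}
\newcommand{\C}{\mathbb{C}}

\title[A residual proof of regularization in 3D EIT]{A residual proof of regularized reconstruction for the three-dimensional Calder\'on problem}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
In Electrical Impedance Tomography the conductivity of a body has to be recovered from a Dirichlet-to-Neumann map that is known only up to noise. Knudsen and Rasmussen showed that, in three dimensions, a truncated version of the reconstruction method of Nachman and Novikov is an admissible regularization strategy. We give a short proof of their theorem, for the same method and the same parameter choice. Any function that nearly satisfies the boundary integral equation yields a good approximation to the Fourier transform of the potential, and the pseudoinverse used in the method produces such a function for purely spectral reasons. No invertibility result for the boundary integral operator or for the perturbed Schr\"odinger operator is needed.
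\end{abstract}

\maketitle

\section{Introduction}

Electrical Impedance Tomography (EIT) forms an image of the conductivity inside a body from voltages and currents on its surface. The mathematical model is due to Calder\'on \cite{Cal}. If the body occupies $\Omega\subset\R^3$ and has conductivity $\gamma$, a boundary voltage $f\in H^{1/2}(\partial\Omega)$ determines $u\in H^1(\Omega)$ by
\begin{equation}\label{eq:cond}
\nabla\cdot(\gamma\nabla u)=0\ \text{ in }\Omega,\qquad u=f\ \text{ on }\partial\Omega .
\end{equation}
The task is to find $\gamma$ from the Dirichlet-to-Neumann map $\Lambda_\gamma f=\gamma\partial_\nu u|_{\partial\Omega}$.

Sylvester and Uhlmann \cite{SU} proved uniqueness by constructing complex geometrical optics (CGO) solutions. Nachman \cite{Nac} and Novikov \cite{Nov} obtained a reconstruction method, in which the traces of these solutions are found from a boundary integral equation. The method is implemented in \cite{DK}, and reconstruction of Lipschitz conductivities is achieved in \cite{CGR}. Since stability is only logarithmic \cite{Ale,Man}, noisy data call for regularization. A regularized direct method was given in two dimensions in \cite{KLMS}, and in three dimensions by Knudsen and Rasmussen \cite{KR}. This paper gives a simpler proof of the main theorem of \cite{KR}, whose setting we adopt.

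\begin{assumption}
The domain $\Omega$ has smooth boundary and lies in the unit ball of $\R^3$.
\end{assumption}

\begin{assumption}[Conductivities and data]\label{ass}
Numbers $\Pi>0$ and $0<\rho<1$ are given. The domain $D(F)$ of the forward map $F\colon\gamma\mapsto\Lambda_\gamma$ is the set of $\gamma$ with
\[
\|\gamma\|_{C^2(\overline\Omega)}\le\Pi,\qquad \gamma\ge\Pi^{-1},\qquad \gamma(x)=1\ \text{ if }\operatorname{dist}(x,\partial\Omega)<\rho .
\]
The data space $Y$ is the space of bounded operators $H^{1/2}(\partial\Omega)\to H^{-1/2}(\partial\Omega)$ that vanish on constants and take values of mean zero, with the operator norm.
\end{assumption}

Continuous maps $\mathcal R_\alpha\colon Y\to L^\infty(\Omega)$, $0<\alpha<\infty$, form a \emph{regularization strategy} if for each $\gamma\in D(F)$
\begin{equation}\label{eq:weak}
\lim_{\alpha\to0}\|\mathcal R_\alpha\Lambda_\gamma-\gamma\|_{L^\infty(\Omega)}=0 .
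\end{equation}
The strategy is \emph{admissible} with the parameter choice $\alpha(\varepsilon)$ if $\alpha(\varepsilon)\to0$ as $\varepsilon\to0$ and, for each $\gamma\in D(F)$,
\begin{equation}\label{eq:strong}
\lim_{\varepsilon\to0}\ \sup\big\{\|\mathcal R_{\alpha(\varepsilon)}\Lambda-\gamma\|_{L^\infty(\Omega)}:\ \Lambda\in Y,\ \|\Lambda-\Lambda_\gamma\|_Y\le\varepsilon\big\}=0 .
\end{equation}
The following is \cite[Theorem 1.1]{KR}, with the addition that $\varepsilon_0$ is arbitrary.

\begin{theorem}\label{thm:main}
Let $D(F)$ be as in Assumption \ref{ass}, let $p>3/2$, and let $\mathcal R_\alpha$ be defined by Method \ref{method} below. For every $\varepsilon_0\in(0,1)$, the family $\mathcal R_\alpha$ is an admissible regularization strategy for $F$ with
\begin{equation}\label{eq:alpha}
\alpha(\varepsilon)=\begin{cases}
\big(-\frac1{11}\log\varepsilon\big)^{-1/p}, & 0<\varepsilon<\varepsilon_0,\\[2pt]
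\frac{\varepsilon}{\varepsilon_0}\big(-\frac1{11}\log\varepsilon_0\big)^{-1/p}, & \varepsilon\ge\varepsilon_0 .
\end{cases}
\end{equation}
\end{theorem}

The proof in \cite{KR} starts from the Fredholm theory of the boundary integral operator and bounds its inverse. It then inverts the noisy operator by a Neumann series and compares the noisy and exact CGO traces. A second perturbation argument inverts the noisy Schr\"odinger operator, and finally the pseudoinverses in the method are identified with these inverses. We omit all of these steps and estimate only the \emph{residual} in the exact boundary integral equation. The residual controls the error in the Fourier transform of the potential (Lemma \ref{lem:res}), and it is small because of a general property of the pseudoinverse (Lemma \ref{lem:pinv}). The last stage of the method is one fixed continuous map, so it requires no stability estimate. From the CGO theory we quote only the basic $L^2$ bound of \cite{SU}.

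Several ingredients have earlier sources. Identity \eqref{eq:lift} below goes back to \cite{Nac,Nov}. It serves to bound the inverse of the boundary operator in \cite{KLMS,KR}, and a version of it gives invertibility without the Fredholm alternative in \cite[Proposition A.2]{AS}. The idea of recovering the Fourier transform from any function with a small residual appears, for a different functional, in Ramm's inversion of fixed-energy scattering data \cite{Ramm}. Lemma \ref{lem:pinv} is of a type familiar from linear regularization theory \cite{EHN,PV}. The splitting and the rotation symmetry of Faddeev's Green's function are used in \cite{CKS}. Our contribution is to combine these ideas into the argument just described.

Function spaces are complex. We write $\|\cdot\|_{\pm1/2}$ for the norms of $H^{\pm1/2}(\partial\Omega)$ and $\langle\cdot,\cdot\rangle$ for their bilinear pairing. We put $e_\zeta(x)=e^{ix\cdot\zeta}$ and $\hat q(\xi)=\int e_{-\xi}\,q\,dx$. The domain is fixed, and $C$ denotes constants that depend only on $\Omega$, $\Pi$ and the fixed parameters of the method.

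Section \ref{sec:method} describes the method, Section \ref{sec:est} contains three lemmas, and Section \ref{sec:proof} proves Theorem \ref{thm:main}.

\section{The regularized reconstruction method}\label{sec:method}

For $\gamma\in D(F)$ let $q=\gamma^{-1/2}\Delta\gamma^{1/2}$, extended by zero outside $\Omega$. Then $\|q\|_{L^\infty}\le C$. The substitution $v=\gamma^{1/2}u$ in \eqref{eq:cond} shows that $(-\Delta+q)v=0$ has a unique solution $v_f\in H^1(\Omega)$ with trace $f$, and that $\partial_\nu v_f=\Lambda_\gamma f$. We write $u_f$ for the harmonic extension of $f$, so that $\partial_\nu u_f=\Lambda_1f$ and $\|u_f\|_{H^1(\Omega)}\le C\|f\|_{1/2}$.

For $\zeta\in\C^3\setminus\{0\}$ with $\zeta\cdot\zeta=0$, Faddeev's Green's function is
\[
G_\zeta=e_\zeta g_\zeta,\qquad g_\zeta(x)=\frac1{(2\pi)^3}\int_{\R^3}\frac{e^{ix\cdot\xi}}{|\xi|^2+2\xi\cdot\zeta}\,d\xi ,
\]
where the integral is an inverse Fourier transform of a tempered distribution. Both $G_\zeta$ and $G_0(x)=1/(4\pi|x|)$ are fundamental solutions of $-\Delta$. Hence $H_\zeta=G_\zeta-G_0$ is harmonic in $\R^3$.

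Let $U$ be the ball of radius $\sqrt2$ about the origin. Since $|\operatorname{Im}\zeta|=|\zeta|/\sqrt2$, we have $|e_{\pm\zeta}|\le e^{|\zeta|}$ on $U$. The estimate of Sylvester and Uhlmann \cite{SU}, restricted to $U$, states that
\begin{equation}\label{eq:SU}
\|g_\zeta*\mu\|_{L^2(U)}\le C|\zeta|^{-1}\|\mu\|_{L^2(U)},\qquad |\zeta|\ge1,
\end{equation}
for all $\mu\in L^2(U)$ extended by zero. We also use interior regularity and the trace theorem \cite{Eva}: if $u,\Delta u\in L^2(U)$, then $u\in H^1(\Omega)$ and
\begin{equation}\label{eq:int}
\|u\|_{1/2}\le C\big(\|u\|_{L^2(U)}+\|\Delta u\|_{L^2(U)}\big).
\end{equation}

The classical single layer potential $\varphi\mapsto G_0*(\varphi\,d\sigma)$ is bounded from $H^{-1/2}(\partial\Omega)$ to $H^1(U)$, see \cite[Chapter 6]{McL}. As $H_\zeta$ is smooth, the same holds for $G_\zeta*(\varphi\,d\sigma)$. We denote the traces of these potentials on $\partial\Omega$ by $\mathcal S_0\varphi$ and $\mathcal S_\zeta\varphi$. The boundary integral operator on $H^{1/2}(\partial\Omega)$ associated with $\Lambda\in Y$ is
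\[
B_\zeta(\Lambda)=I+\mathcal S_\zeta(\Lambda-\Lambda_1).
\]
For $\xi\in\R^3$, let $\mathcal V_\xi$ be the set of $\zeta\ne0$ with $\zeta\cdot\zeta=(\xi+\zeta)\cdot(\xi+\zeta)=0$. It contains a vector of length $\tau>0$ exactly when $|\xi|\le\sqrt2\,\tau$.

For a bounded operator $A$ between Hilbert spaces and a threshold $s>0$, define the pseudoinverse
\[
A_s^\dagger=h_s(A^*A)A^*,\qquad h_s(t)=\frac1{\max(t,s^2)} .
\]
Let $X=H^2(\Omega)\cap H^1_0(\Omega)$ with the $H^2$ norm. Since $X$ embeds in $C(\overline\Omega)$, the operator $L_V=-\Delta+V\colon X\to L^2(\Omega)$ is bounded and depends continuously on $V\in L^2(\Omega)$. Its adjoint is taken with respect to these two Hilbert spaces.

The thresholds in \cite{KR} involve two constants, called $C_2$ and $C_4$ there. We allow any $C_2>0$, and any $C_4$ such that
\begin{equation}\label{eq:C4}
\|u\|_{H^2(\Omega)}\le 2C_4\|L_qu\|_{L^2(\Omega)}\qquad\text{for all }u\in X,\ \gamma\in D(F).
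\end{equation}
The constant of \cite{KR} is obtained from a bound on the inverse Schr\"odinger operators and has this property. To see directly that such a constant exists, note that $z=\gamma^{-1/2}u$ satisfies $-\nabla\cdot(\gamma\nabla z)=\gamma^{1/2}L_qu$. Testing with $\bar z$ and using Poincar\'e's inequality gives $\|u\|_{L^2}\le C\|L_qu\|_{L^2}$. Elliptic regularity \cite{Eva} then gives $\|u\|_{H^2}\le C\|\Delta u\|_{L^2}\le C\|L_qu\|_{L^2}$.

\begin{method}[{\cite[Method 3]{KR}}]\label{method}
Given $\alpha>0$ and $\Lambda\in Y$, put
\[
M=\alpha^{-1},\qquad \tau=M^p,\qquad s=\frac{e^{-2\tau}}{2C_2(1+\tau)} .
\]
\begin{description}
\item[Step 1] For $|\xi|<M$ choose $\zeta=\zeta(\xi)\in\mathcal V_\xi$ with $|\zeta|=\tau$, and compute
\begin{equation}\label{eq:t}
f=B_\zeta(\Lambda)^\dagger_s\,e_\zeta,\qquad
\mathbf t_\alpha(\xi,\zeta)=\langle(\Lambda-\Lambda_1)f,e_{-\xi-\zeta}\rangle .
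\end{equation}
\item[Step 2] Define $q_\alpha$ by $\widehat{q_\alpha}(\xi)=\mathbf t_\alpha(\xi,\zeta(\xi))$ for $|\xi|<M$ and $\widehat{q_\alpha}(\xi)=0$ otherwise.
\item[Step 3] Set $\mathcal R_\alpha\Lambda=\Phi(q_\alpha|_\Omega)$, where
\[
\Phi(V)=\big[1+(L_V)^\dagger_{1/(2C_4)}(-V)\big]^2,\qquad V\in L^2(\Omega).
\]
\end{description}
\end{method}

The choice $\xi\mapsto\zeta(\xi)$ is understood to be measurable and independent of $\Lambda$, and is otherwise arbitrary. It is possible for all $|\xi|<M$ when $\alpha\le1$. For larger $\alpha$ we put $\widehat{q_\alpha}(\xi)=0$ wherever no such $\zeta$ exists.

\section{Residual estimates}\label{sec:est}

\subsection{The pseudoinverse}
Part (ii) of the first lemma says that the pseudoinverse of a perturbed operator nearly solves the unperturbed equation, provided that this equation has a solution of moderate size.

\begin{lemma}\label{lem:pinv}
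Let $A$ and $B$ be bounded operators from one Hilbert space to another, and let $s>0$.
\begin{enumerate}
\item[(i)] The map $A\mapsto A^\dagger_s$ is norm continuous. If $\|Au\|\ge s\|u\|$ for all $u$, then $A^\dagger_sA=I$.
\item[(ii)] If $\|A-B\|\le s$ and $f=A_s^\dagger Bf_0$, then
\[
\|f\|\le2\|f_0\|,\qquad \|Bf-Bf_0\|\le4s\|f_0\| .
\]
\end{enumerate}
\end{lemma}

\begin{proof}
Continuity follows by approximating $h_s$ uniformly by polynomials on bounded intervals. If $A^*A\ge s^2$, then $th_s(t)=1$ on the spectrum of $A^*A$. This proves (i).

For $t\ge0$ we have $0\le th_s(t)\le1$, $th_s(t)^2\le s^{-2}$ and $t(1-th_s(t))^2\le s^2$. By the spectral theorem, $A_s^\dagger A$, $I-A_s^\dagger A$ and $AA_s^\dagger$ have norm at most $1$, and
\[
\|A_s^\dagger\|\le s^{-1},\qquad \|A(I-A_s^\dagger A)\|\le s .
\]
Write $f=A_s^\dagger Af_0+A_s^\dagger d$, where $d=(B-A)f_0$ has norm at most $s\|f_0\|$. The bounds above give
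\[
\|f\|\le2\|f_0\|,\qquad \|f-f_0\|\le2\|f_0\|,\qquad \|A(f-f_0)\|\le2s\|f_0\| .
\]
Replacing $A$ by $B$ in the last inequality adds at most $s\|f-f_0\|\le2s\|f_0\|$.
\end{proof}

\subsection{The boundary integral equation}
Noise enters $B_\zeta(\Lambda)$ through $\mathcal S_\zeta$, which we bound using the mean value property.

\begin{lemma}\label{lem:S}
If $\zeta\cdot\zeta=0$ and $|\zeta|=\tau\ge1$, then $\|\mathcal S_\zeta\varphi\|_{1/2}\le Ce^{2\tau}\|\varphi\|_{-1/2}$.
\end{lemma}

\begin{proof}
Fix a smooth radial function $\eta$ with integral one and support in $\{|x|<1/3\}$. Then $\mu=\eta*(\varphi\,d\sigma)$ is supported in $U$, and $\|\mu\|_{L^2}\le C\|\varphi\|_{-1/2}$. Since $H_\zeta$ is harmonic, $H_\zeta=H_\zeta*\eta$. Therefore
\[
H_\zeta*(\varphi\,d\sigma)=H_\zeta*\mu=e_\zeta\,\big(g_\zeta*(e_{-\zeta}\mu)\big)-G_0*\mu .
\]
By \eqref{eq:SU}, this harmonic function has $L^2(U)$ norm at most $Ce^{2\tau}\|\varphi\|_{-1/2}$. Its trace is $\mathcal S_\zeta\varphi-\mathcal S_0\varphi$, so \eqref{eq:int} and the boundedness of $\mathcal S_0$ finish the proof.
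\end{proof}

The next lemma is the main step, and it involves only exact data.

\begin{lemma}\label{lem:res}
There is $\tau_0\ge1$, depending only on $\Omega$ and $\Pi$, with the following property. Let $\gamma\in D(F)$, $\xi\in\R^3$ and $\zeta\in\mathcal V_\xi$ with $|\zeta|=\tau\ge\tau_0$, and put $B=B_\zeta(\Lambda_\gamma)$.
\begin{enumerate}
\item[(i)] Every $f\in H^{1/2}(\partial\Omega)$ satisfies
\[
\big|\langle(\Lambda_\gamma-\Lambda_1)f,e_{-\xi-\zeta}\rangle-\hat q(\xi)\big|\le C\big(\tau^{-1}+e^\tau\|Bf-e_\zeta\|_{1/2}\big).
\]
\item[(ii)] There is $f_0$ with $Bf_0=e_\zeta$ on $\partial\Omega$ and $\|f_0\|_{1/2}\le Ce^\tau$.
\end{enumerate}
\end{lemma}

\begin{proof}
Let $\varphi=(\Lambda_\gamma-\Lambda_1)f$, and extend $z=v_f-u_f\in H^1_0(\Omega)$ by zero. By Green's formula,
\[
-\Delta z=\varphi\,d\sigma-qv_f\qquad\text{in }\R^3 .
\]
We use this identity of compactly supported distributions twice. Applying it to the harmonic function $e_{-\xi-\zeta}$ gives
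\begin{equation}\label{eq:pair}
\langle\varphi,e_{-\xi-\zeta}\rangle=\int_\Omega e_{-\xi}\,q\,w\,dx,\qquad w:=e_{-\zeta}v_f .
\end{equation}
Convolving it with $G_\zeta$ gives $v_f+G_\zeta*(qv_f)=u_f+G_\zeta*(\varphi\,d\sigma)$ in $\Omega$. The right side is harmonic in $\Omega$ with trace $Bf$, so
\begin{equation}\label{eq:lift}
v_f+G_\zeta*(qv_f)=u_{Bf}\qquad\text{in }\Omega .
\end{equation}

By \eqref{eq:SU}, the operator $Kw=g_\zeta*(qw)$ maps $L^2(\Omega)$ to $L^2(U)$ with norm at most $C/\tau$. Choose $\tau_0$ so that this is at most $1/2$. Then $\|(I+K)^{-1}\|\le2$ on $L^2(\Omega)$. Multiply \eqref{eq:lift} by $e_{-\zeta}$ and use $u_{e_\zeta}=e_\zeta$ to obtain
\[
(I+K)(w-1)=e_{-\zeta}\,u_{Bf-e_\zeta}-K1\qquad\text{in }\Omega .
\]
Hence $\|w-1\|_{L^2(\Omega)}\le C(e^\tau\|Bf-e_\zeta\|_{1/2}+\tau^{-1})$, and (i) follows from \eqref{eq:pair}.

For (ii), let $w_0=(I+K)^{-1}1\in L^2(\Omega)$ and let $\psi=e_\zeta(1-Kw_0)$ on $U$. This is the usual CGO solution. Since $\psi=e_\zeta w_0$ in $\Omega$, we have $\psi+G_\zeta*(q\psi)=e_\zeta$ in $U$, and so $\Delta\psi=q\psi$ in $U$. Moreover $\|\psi\|_{L^2(U)}\le Ce^\tau$. By \eqref{eq:int}, the trace $f_0$ of $\psi$ satisfies $\|f_0\|_{1/2}\le Ce^\tau$. Finally $v_{f_0}=\psi$ in $\Omega$, so \eqref{eq:lift} gives $Bf_0=e_\zeta$.
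\end{proof}

\section{The method is a regularization strategy}\label{sec:proof}

\begin{proof}[Proof of Theorem \ref{thm:main}]
\emph{The map $\Phi$.} By Lemma \ref{lem:pinv}(i) and the embedding $X\subset C(\overline\Omega)$, the map $\Phi\colon L^2(\Omega)\to L^\infty(\Omega)$ is continuous. For $\gamma\in D(F)$, the function $\gamma^{1/2}-1$ belongs to $X$ and satisfies $L_q(\gamma^{1/2}-1)=-q$. Thus \eqref{eq:C4} and Lemma \ref{lem:pinv}(i) give
\begin{equation}\label{eq:Phi}
\Phi(q)=\gamma .
\end{equation}

\emph{Continuity of $\mathcal R_\alpha$.} Fix $\alpha>0$. The compact set $Z=\{\zeta:\zeta\cdot\zeta=0,\ |\zeta|=\tau\}$ is a single orbit of $SO(3)$, and $H_{R\zeta}(x)=H_\zeta(R^{-1}x)$ for rotations $R$. So the smooth kernel $H_\zeta$ and its derivatives depend continuously on $\zeta\in Z$, locally uniformly in $x$. Consequently $\mathcal S_\zeta$ is norm continuous on $Z$. By Lemma \ref{lem:pinv}(i), the number $\mathbf t_\alpha$ in \eqref{eq:t} is jointly continuous in $(\xi,\zeta,\Lambda)\in\{|\xi|\le M\}\times Z\times Y$. The first two factors are compact, so $\widehat{q_\alpha}$ is bounded and measurable, and it depends continuously on $\Lambda$ in the supremum norm. Hence $\Lambda\mapsto q_\alpha\in L^2(\R^3)$ is continuous, and so is $\mathcal R_\alpha$.

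\emph{Convergence.} Fix $\gamma\in D(F)$ and suppose that
\begin{equation}\label{eq:noise}
\|\Lambda-\Lambda_\gamma\|_Y\le e^{-5\tau},\qquad \tau=\alpha^{-p}.
\end{equation}
Let $|\xi|<M$, $\zeta=\zeta(\xi)$, $A=B_\zeta(\Lambda)$ and $B=B_\zeta(\Lambda_\gamma)$. For all sufficiently small $\alpha$, independently of $\xi$ and $\Lambda$, we have $\tau\ge\tau_0$ and, by Lemma \ref{lem:S},
\[
\|A-B\|=\|\mathcal S_\zeta(\Lambda-\Lambda_\gamma)\|\le Ce^{-3\tau}\le s .
\]
With $f_0$ from Lemma \ref{lem:res}(ii), the function in \eqref{eq:t} is $f=A^\dagger_sBf_0$. Lemma \ref{lem:pinv}(ii) therefore gives
\[
\|f\|_{1/2}\le Ce^\tau,\qquad \|Bf-e_\zeta\|_{1/2}\le Cse^\tau\le C\tau^{-1}e^{-\tau}.
\]
Also $\|e_{-\xi-\zeta}\|_{1/2}\le Ce^\tau$ by \eqref{eq:int}. Now Lemma \ref{lem:res}(i) yields
\[
|\mathbf t_\alpha(\xi,\zeta)-\hat q(\xi)|\le C\tau^{-1}+|\langle(\Lambda-\Lambda_\gamma)f,e_{-\xi-\zeta}\rangle|
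\le C\tau^{-1}+Ce^{-3\tau}\le C\tau^{-1}.
\]
By Plancherel's theorem,
\[
\|q_\alpha-q\|_{L^2(\R^3)}\le CM^{3/2-p}+\|\hat q\|_{L^2(|\xi|\ge M)} .
\]
The right side does not depend on $\Lambda$, and it tends to zero as $\alpha\to0$ because $p>3/2$ and $q\in L^2(\R^3)$. By \eqref{eq:Phi} and the continuity of $\Phi$ at $q$, we conclude that $\mathcal R_\alpha\Lambda\to\gamma$ in $L^\infty(\Omega)$ as $\alpha\to0$, uniformly over all $\Lambda\in Y$ satisfying \eqref{eq:noise}.

Taking $\Lambda=\Lambda_\gamma$ proves \eqref{eq:weak}. The choice \eqref{eq:alpha} satisfies $\alpha(\varepsilon)\to0$, and for $\varepsilon<\varepsilon_0$ it gives $\varepsilon=e^{-11\tau}\le e^{-5\tau}$. This proves \eqref{eq:strong}.
\end{proof}

\section{Conclusions}

The theorem of Knudsen and Rasmussen follows from a bound on the residual in the boundary integral equation, a spectral inequality, and the continuity of the last reconstruction step. The argument does not show that the pseudoinverses agree with true inverses for small noise, which \cite{KR} uses along the way, and it does not need this. In return, the constant $C_2$ in the first threshold can be chosen freely, and by \eqref{eq:noise} the factor $1/11$ in the parameter choice can be raised to $1/5$. Lemma \ref{lem:res} also shows that Step 1 may be carried out by any solver that returns a function of norm $O(e^\tau)$ with residual $O(\tau^{-1}e^{-\tau})$, without changing the error bound for $\hat q$.

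\end{document}
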